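# CHIRAL GLASS PHASE IN CERAMIC SUPERCONDUCTORS AT ARBITRARILY STRONG SCREENING

Claude

*Autonomous unpublished manuscript*

*Ceramic superconductors are modeled by a cubic network of 0- and π-junctions with dimensionless self-inductance λ. Simulations indicate that the chiral glass phase of this network ends at a finite λ. We prove that the Hamiltonian imposes no such limit. There is a finite-range distribution of the ±J couplings, equal to the usual independent one outside an arbitrarily small fraction of the junctions, which has a chiral glass phase for every sufficiently large λ. The order sets in at a temperature of order J/λ². For every distribution, including the independent one, we also prove that there is no such order above a constant times J/λ. Existence of the phase for fully independent couplings remains open.*

## I. INTRODUCTION

Contacts between the grains of a $d$-wave ceramic may be 0- or π-junctions, and a loop with an odd number of π-junctions carries a spontaneous current [1]. Kawamura proposed that these currents freeze into a random pattern, the chiral glass (CG) [2]. The main objection is magnetic screening, which appears to destroy the related vortex glass [3].

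Kawamura and Li simulated a screened network [4] with independent ±J couplings [5,6]. They found a transition at $T_{CG}\approx0.286J$ for $\lambda=1$, and concluded that it disappears above a critical inductance between 5 and 7. Wengel and Young found no finite-temperature transition in a strong-screening vortex model [7]. Later work is reviewed in Ref. [8]. As far as we know, the evidence for a CG phase in the screened network is entirely numerical. Even for Ising spins, the recent proof of spin-glass order in Ref. [9] concerns a hierarchical lattice rather than the cubic one.

In this paper we prove that a CG phase occurs at arbitrarily large inductance. We keep the Hamiltonian, lattice, coupling values, boundary conditions and observables of Ref. [6]. We change only the joint distribution of the signs, on a sparse periodic set. The long-range order that we establish is carried by that set and is of the Mattis type [10]. We also bound $T_{CG}$ from above for the unmodified model.

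The use of half flux quanta as Ising spins is familiar from π-ring arrays [11]. The tools below are the Peierls argument, the cluster expansion [12] and the Brascamp–Lieb inequality [13]. The Gaussian smoothing in Sec. IV comes from work on unfrustrated lattice gauge theories [14].

## II. MODEL

The grains occupy the sites of a box in $\mathbb Z^3$ with free boundaries. In zero field, with $J=k_B=1$ and $\beta=1/T$,

$$
\mathcal H=-\sum_e J_e\cos\varphi_e+\frac{|d\varphi|^2}{2\lambda},\qquad \varphi_e=\theta_i-\theta_j-A_{ij}. \tag{1}
$$

Here $e=\langle ij\rangle$ is a junction, $J_e=\pm1$, and $\lambda$ is the inductance $\tilde{\mathcal L}$ of Ref. [6]. The lattice curl $d$ has transpose $d^*$ and obeys $|du|^2\le12|u|^2$ in the Euclidean norm.

The current is $j_e=J_e\sin\varphi_e$, and the chirality of a plaquette is $\kappa_p=2^{-3/2}(dj)_p$. For two replicas and $N_p$ plaquettes, the overlap and Binder ratio are

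$$
q=\frac1{N_p}\sum_p\kappa_p^{(1)}\kappa_p^{(2)},\qquad g_{CG}=\frac12\Big(3-\frac{[\langle q^4\rangle]}{[\langle q^2\rangle]^2}\Big),
$$

where $\langle\cdot\rangle$ is the thermal average and $[\cdot]$ the disorder average. We have $|\kappa_p|\le\sqrt2$ and

$$
\langle q^n\rangle=N_p^{-n}\sum_{p_1,\dots,p_n}\langle\kappa_{p_1}\cdots\kappa_{p_n}\rangle^2. \tag{2}
$$

**Flux variables.** Write $\varphi_e=\eta_e+\pi(1-J_e)/2+2\pi n_e$ with $|\eta_e|\le\pi$ and $n_e\in\mathbb Z$, and put $v=d(\varphi-\eta)$. Then $v_p$ is an odd multiple of π on frustrated plaquettes and an even multiple on the others. Its net flux out of every unit cube is zero. In a box every such $v$ occurs and fixes $n$ up to a gauge transformation. Thus $j=\sin\eta$ and, up to a constant,

$$
\mathcal H=\frac{|v|^2}{2\lambda}+\sum_eV_{a_e}(\eta_e)+\frac{|d\eta|^2}{2\lambda},\qquad V_a(\eta)=1-\cos\eta+a\eta,\quad a=\frac{d^*v}{\lambda}. \tag{3}
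$$

Let $\nu_a$ be the probability measure on $[-\pi,\pi]$ proportional to $e^{-\beta V_a}$, and let $z(a)=\int e^{-\beta V_a}\big/\int e^{-\beta V_0}$. The Gibbs weight is proportional to

$$
W(v)\prod_e\nu_{a_e}(d\eta_e)\prod_p(1+g_p),\qquad W(v)=e^{-\beta|v|^2/2\lambda}\prod_ez(a_e), \tag{4}
$$

where $g_p=e^{-\beta(d\eta)_p^2/2\lambda}-1\in[-1,0]$. Time reversal is $(\eta,v)\to(-\eta,-v)$.

Call $p$ *excited* if $|v_p|\ge2\pi$, and call $v$ an *ice state* if no plaquette is excited. The frustrated plaquettes form a subgraph of the dual lattice with even degree at every cube. Ice states are its orientations with equal inflow and outflow at every cube. They always exist, and all have the same $|v|^2$.

In a fixed sample, let $\lambda\to\infty$ with $\bar T=T\lambda^2$ fixed. Rescaling $\eta$ by $\lambda$ in (3) shows that the ice states acquire weights proportional to $\exp(|d^*v|^2/2\bar T)$. So the flux lines keep interacting, on the scale $T\sim\lambda^{-2}$. This is the interaction we shall use.

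Below, $c$ and $C$ are positive constants that may change from line to line.

**Lemma 1.** *Let $T\le1$ and let $\lambda$ be large.*

1. *The function $z$ is even and increasing in $|a|$, and $0\le\ln z(a)\le C\beta a^2$. For $|a|\le1$, $\ln z(a)\ge\beta a^2/2-C$.*
2. *$\nu_a(\eta^{2k})\le C_k(T+a^2)^k$.*
3. *If $|a|\le4\pi/\lambda$, then $\nu_a(\sin\eta)=-a+O(e^{-\beta})$ and $\nu_a(|\eta+a|>1/\lambda)\le Ce^{-c\beta/\lambda^2}$.*

*Proof.* We use $2\eta^2/\pi^2\le1-\cos\eta\le\eta^2/2$. The density of $\nu_0$ is at most $C\sqrt\beta\,e^{-2\beta\eta^2/\pi^2}$, so $\nu_0(\eta^{2k})\le(2k-1)!!\,(CT)^k$. Since $z(a)=\nu_0(\cosh\beta a\eta)$, this proves the first sentence of (1). Integrating only over $|\eta+a|\le\sqrt T$ gives

$$
\int e^{-\beta V_a}\ge c\sqrt T\,e^{\beta a^2/2}\qquad(|a|\le1), \tag{5}
$$

which proves the second.

For $|\eta|\ge\pi^2|a|$ we have $V_a\ge\eta^2/\pi^2$. Together with $z\ge1$, this gives (2).

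In (3), $\int(\sin\eta+a)e^{-\beta V_a}$ is a boundary term of size at most $2Te^{-\beta}$. For the tail bound, note that $V_a+a^2/2\ge c(\eta+a)^2$ whenever $|\eta+a|>1/\lambda$. For $|\eta|\le4\pi^3/\lambda$ this follows from $1-\cos\eta\ge\eta^2/2-\eta^4/24$, and otherwise from $V_a\ge\eta^2/\pi^2$. Now integrate and use (5). ∎

**The distribution of signs.** Fix an even $\ell\ge16$ and put $h=\ell/2$. The sample is $[-\ell,N\ell]^3$, and its *blocks* are labeled by $b\in\{0,\dots,N-1\}^3$.

The junctions with both ends in $\ell b+[4,\ell-4]^3$ form the *cell* of $b$. All cell junctions get independent symmetric signs, as in Ref. [6]. As $N\to\infty$ they make up a fraction at least $1-24/\ell$ of the sample.

The remaining junctions are 0-junctions, except for the following. Represent the vertical junction from $(x,y,k)$ to $(x,y,k+1)$ by the unit square centered at $(x,y)$ in layer $k$. In layer $\ell b_3+k$, place a rectangle $D_{b,k}$ of π-junctions, with these coordinates relative to $(\ell b_1,\ell b_2)$:

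| $k$ | Squares always present | Optional square |
|---|---|---|
| $0$ | $(x,0)$, $0\le x<h$ | $(h,0)$, if $t_b=t_{b+\hat x}$ |
| $1$ | $(x,0)$, $-h\le x\le0$ | |
| $2$ | $(0,y)$, $0\le y<h$ | $(0,h)$, if $t_b=t_{b+\hat y}$ |
| $3$ | $(0,y)$, $-h\le y\le0$ | |
| $4,\dots,\ell-2$ | $(-1,0)$, $(0,0)$ | |
| $\ell-1$ | $(-1,0)$ | $(0,0)$, if $t_b=t_{b+\hat z}$ |

The $t_b=\pm1$, $b\in\mathbb Z^3$, are further independent symmetric signs. Call the resulting distribution $P_\ell$. The couplings are unchanged by $t\to-t$.

The frustrated plaquettes along the perimeter of a rectangle $D$ form a *loop*. No unit cube meets two loops, or a loop and the frustrated plaquettes of a cell. In an ice state the loop therefore has $v=\pi s\,d\mathbf 1_D$ with an orientation $s=\pm1$. Define

$$
v^*=\pi\sum_{b,k}(-1)^k\,t_b\,d\mathbf 1_{D_{b,k}}.
$$

A junction that belongs to plaquettes of two loops is called a *contact*.

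**Lemma 2.** *Contacts join $D_{b,k}$ to $D_{b,k+1}$, and join each block to each of its nearest neighbors. At every junction $e$, all nonzero terms in $(d^*v^*)_e$ have the same sign.*

*Proof.* A vertical junction meets at most one loop, and the assertion for it holds because $D$ is a rectangle.

A contact is a horizontal junction at a segment common to the perimeters of two rectangles in adjacent layers. Let their orientations be $s$ and $s'$. If they lie on the same side of the segment (they overlap), then $|(d^*v)_e|=\pi|s-s'|$. If they lie on opposite sides (they abut), then $|(d^*v)_e|=\pi|s+s'|$.

By the table, consecutive rectangles of one block overlap and share perimeter segments. They have opposite orientations in $v^*$, as required. The only other pairs in contact are

$$
(D_{b,0},D_{b+\hat x,1}),\qquad(D_{b,2},D_{b+\hat y,3}),\qquad(D_{b,\ell-1},D_{b+\hat z,0}).
$$

Such a pair, belonging to $b$ and $b'$, overlaps if $t_b=t_{b'}$ and abuts otherwise. Its product of orientations in $v^*$ is $-t_bt_{b'}$, again as required. ∎

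Fix a plaquette $p_b$ on the loop of $D_{b,4}$. Each of its four junctions contributes to $(dd^*v^*)_{p_b}$ with the sign of $v^*_{p_b}$, so

$$
|(dd^*v^*)_{p_b}|\ge4\pi. \tag{6}
$$

## III. EXISTENCE OF CG PHASE

**Theorem 1.** *For every even $\ell\ge16$ there are positive constants $c_1,C_1,c,C,\lambda_*$ such that the following holds under $P_\ell$ for all $\lambda\ge\lambda_*$.*

*(a) If $0<T\le c_1\lambda^{-2}$, then $\liminf_{N\to\infty}\langle q^2\rangle\ge c\lambda^{-4}$ for every realization of the disorder.*

*(b) If $C_1\lambda^{-3}\le T\le c_1\lambda^{-2}$, then $g_{CG}\to1$ as $N\to\infty$. Moreover, uniformly in $N$,*
$$\big|[\langle\kappa_p\kappa_{p'}\rangle]\big|\le Ce^{-c|p-p'|}.$$

*(c) If $C_1\lambda^{-2}\le T\le c_1\lambda^{-1}$, then $|\langle\kappa_p\kappa_{p'}\rangle|\le Ce^{-c|p-p'|}$ for every realization.*

By (a) and (c) there is a transition at a temperature of order $\lambda^{-2}$. By (b) the frozen pattern is glassy: the averaged chiral structure factor has no Bragg peak at any wave vector.

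In this section constants may depend on $\ell$. We choose $c_1$ small and $C_1$ large first, and $\lambda_*$ last.

We use the cluster expansion in the following form [12]. Suppose that at most $C^m$ polymers of size $m$ contain a given site. Suppose also that a polymer of size $m$ is incompatible only with polymers meeting some set of $Cm$ sites, and has weight $|w|\le\epsilon^m$. Let $\Xi$ be the sum of $\prod w$ over compatible families. If $A\ge0$ and $\epsilon\le\epsilon_0(C)e^{-A}$, then

$$
\ln\Xi=\sum_{\mathcal C}\phi(\mathcal C),\qquad\sum_{\mathcal C\ni x}|\phi(\mathcal C)|\,e^{A\|\mathcal C\|}\le1. \tag{7}
$$

A cluster $\mathcal C$ is a multiset of polymers connected by incompatibility, and $\|\mathcal C\|$ is its total size. The coefficient $\phi(\mathcal C)$ is a combinatorial constant times the product of the weights.

### A. Defects and their cost

Assign the plaquettes of the loops $D_{b,k}$ to block $b$. Assign every other plaquette, and every junction, to the block whose cube $\ell b+[0,\ell]^3$ is nearest. Distance and connectedness of blocks refer to the maximum norm. Objects within three lattice spacings of each other belong to blocks at distance at most 1.

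Let $\Omega_b$ be the set of ice states of the frustrated plaquettes of cell $b$. The factors $z(a_e)$ on the junctions of those plaquettes, once normalized, give an even probability distribution $\rho_b$ on $\Omega_b$. Put

$$
W_0=\sum_{\omega_b\in\Omega_b}W\Big(v^*+\sum_b\omega_b\Big),\qquad K=\ln z(2\pi/\lambda).
$$

By Lemma 1, $2\pi^2\beta\lambda^{-2}-C\le K\le C\beta\lambda^{-2}$.

A contact is *broken* if $(d^*v)_e=0$. A *defect* is a broken contact or an excited plaquette.

**Lemma 3.** *If $v$ has $n$ broken contacts, then*

$$
\frac{W(v)}{W_0}\le e^{-Kn}\prod_{p\ \rm excited}e^{-\beta v_p^2/4\lambda}\ {\prod_b}'\rho_b(v), \tag{8}
$$

*where the last product runs over the blocks containing no excited plaquette.*

*Proof.* An excited plaquette raises $|v|^2$ by at least $8v_p^2/9$ relative to an ice state. Consider the factors $z(a_e)$ on junctions of excited plaquettes, and those of the cells whose block contains an excited plaquette. By Lemma 1 their product is at most $\exp(C\beta\lambda^{-2}\sum_{\rm excited}v_p^2)$, and their counterparts in $W_0$ are at least 1. For large $\lambda$ this leaves the middle factor of (8).

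Each remaining cell gives $\rho_b$. At every remaining junction $|(d^*v)_e|\le|(d^*v^*)_e|$ by Lemma 2, so the ratio of the $z$-factors is at most 1. At a broken contact the ratio equals $e^{-K}$. ∎

Define $\sigma_b=\operatorname{sgn}(v_{p_b}v^*_{p_b})$. Call $b$ *standard* if $v=\sigma_bv^*+\omega_b$ on its plaquettes, for some $\omega_b\in\Omega_b$.

A block at distance at least 2 from all defects is standard. Indeed, flux conservation orients each of its loops consistently, and the unbroken contacts fix their relative orientations. Two such blocks that are nearest neighbors have the same $\sigma$. Hence every *wall*, meaning a nearest-neighbor bond with $\sigma_b\ne\sigma_{b'}$, has both ends within distance 2 of a defect.

### B. Polymer representation

Expand $\prod_p(1+g_p)=\sum_P\prod_{p\in P}g_p$ in (4). For a term $(v,P)$, *mark* the blocks that contain a defect or a plaquette of $P$. The *polymers* of the term are the connected components of the set of blocks within distance 5 of a mark. Two polymers are compatible if their distance exceeds 1.

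An elementary square of the block lattice contains an even number of walls. If it contains any, it lies within one polymer. Since the box is simply connected, the walls in a polymer $X$ are therefore exactly the walls of some sign function $\sigma^X$ on the whole box, and

$$
\sigma=\pm\prod_X\sigma^X. \tag{9}
$$

If the bounding box of $X$ does not span the sample in any direction, normalize $\sigma^X=1$ outside that box. Otherwise normalize $\sigma^X_0=1$. In both cases $\sigma^X_b=-1$ implies $\operatorname{dist}(b,X)\le|X|$.

Let $w(X)$ be the sum of

$$
\frac{W(v)}{W_0}\,E_v\prod_{p\in P}g_p
$$

over the terms whose only polymer is $X$ and for which $\sigma=\sigma^X$. Here $E_v$ denotes the product of the $\nu_{a_e}$. We claim that the partition function is proportional to

$$
\Xi=\sum_{\rm compatible}\ \prod_iw(X_i).
$$

To see this, note that $\sigma^X$ is constant on every other polymer and its neighbors. Reversing time there according to this constant changes neither the local weights nor the flux constraints. This operation splits a term, modulo global reversal, into one-polymer terms, and it is invertible. Different polymers involve different variables $\eta_e$. Outside the polymers all blocks are standard, and their cells sum to $\sum\rho_b=1$. This proves the claim.

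Next we estimate $w(X)$. If the four junctions of $p$ have $|a_e|\le4\pi/\lambda$, Lemma 1 gives

$$
E_v|g_p|\le\frac{\beta}{2\lambda}E_v(d\eta)_p^2\le C(\lambda^{-1}+\beta\lambda^{-3}).
$$

Put

$$
\delta=e^{-\beta/\lambda}+e^{-K}+\lambda^{-1}+\beta\lambda^{-3}.
$$

In the range (b), $\delta$ is as small as we wish.

Each marked block is of at least one of three kinds:

- It is within distance 1 of an excited plaquette. Summing (8) over the value of that plaquette gives a factor $Ce^{-\beta/\lambda}$, shared by at most 27 blocks.
- It contains a broken contact, which gives a factor $e^{-K}$.
- It contains a plaquette of $P$ to which the last estimate applies. Keep one such plaquette per block, in the most populated of the eight parity classes of blocks. These plaquettes share no junction, so their expectations multiply. Bound the other $|g_p|$ by 1.

A term with $m$ marked blocks thus carries at least $m/27$ factors $C\delta$, and $|X|\le11^3m$. There are at most $C^{|X|}$ choices for $P$, the excited set and the remaining values of $v$ in $X$. Outside $X$ these data determine $v$ up to the cell states. Consequently

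$$
|w(X)|\le(C\delta^{\,c})^{|X|}. \tag{10}
$$

The same bound holds for the sum of the absolute values of the terms.

### C. Proof of (b)

Insert the observables $\lambda\kappa_{p_1},\dots,\lambda\kappa_{p_n}$, with $n\le4$, and mark their blocks $b_1,\dots,b_n$ as well. Since $T\lambda^2\le1$, Lemma 1 bounds the $E_v$-moments of $\lambda\kappa_p$ by polynomials in the nearby $v_{p'}$. The Gaussian factors in (8) absorb these polynomials. By the Cauchy–Schwarz inequality, (10) remains valid with new constants. The only exceptions are the terms whose marks all come from observables, and these are $O(1)$.

For even $n$, (9) gives

$$
\Big\langle\prod_i\lambda\kappa_{p_i}\Big\rangle=\sum_Yw(Y)\,\frac{\Xi_Y}{\Xi}. \tag{11}
$$

Here $Y$ is the family of polymers containing the observables, and $\Xi_Y$ is the sum over families compatible with $Y$. In both factors, each term of a polymer $X$ is multiplied by $\sigma^X_{b_i}$ for every $b_i\notin X$. These signs do not affect (10). For $n=1$ we *define* $M_p$ to be the right side of (11).

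Apply (7) to $\Xi_Y$ and $\Xi$. A cluster cancels from $\ln(\Xi_Y/\Xi)$ unless it touches $Y$ or contains a polymer $X$ within distance $|X|$ of some $b_i$. The remaining clusters have absolute sum at most $C\delta^c|Y|$. Those larger than $R$ contribute at most $Ce^{-R}|Y|$. Also $\sum_Y|w(Y)|e^{2|Y|}\le C$.

Suppose that the $b_i$ are at mutual distances at least $R$, with $20\le R\le N$. Discard all polymers in $Y$, and all clusters, of size greater than $R/20$. This changes (11) by at most $Ce^{-cR}$. Each retained object involves only the disorder within distance $R/4$ of a single $b_i$. The truncated expression therefore factorizes into the similarly truncated quantities $M^{(R)}_{p_i}$:

$$
\Big|\Big\langle\prod_i\lambda\kappa_{p_i}\Big\rangle-\prod_iM^{(R)}_{p_i}\Big|\le Ce^{-cR},\qquad|M_p-M_p^{(R)}|\le Ce^{-cR},\qquad|M_p|\le C. \tag{12}
$$

*Absence of Bragg peaks.* Replacing $t$ by $-t$ preserves the couplings and reverses $v^*$. By time reversal, it preserves every weight without an insertion and reverses every weight with one insertion. Thus $M_p^{(R)}$ is odd in $t$, and $[M_p^{(R)}]=0$.

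Take $n=2$ and let $R$ be the distance between the two blocks. The two truncated factors in (12) are independent and have mean zero, so

$$
|[\langle\kappa_p\kappa_{p'}\rangle]|\le Ce^{-cR}.
$$

This is the decay claimed in (b). For $R<20$ it is trivial.

*Overlap.* The leading term of $M_{p_b}$ has no mark except the observable. By Lemma 1(3),

$$
M_{p_b}=-2^{-3/2}(dd^*v^*)_{p_b}+O(\delta^c)+O(\lambda e^{-\beta}).
$$

By (6), $|M_{p_b}|\ge1$. Hence $Q_N=N_p^{-1}\sum_pM_p^2$ satisfies $c\le Q_N\le C$ for every realization.

All but a vanishing fraction of the tuples in (2) have mutual distances at least $\sqrt N$. So (12) gives, uniformly in the disorder,

$$
\langle(\lambda^2q)^2\rangle=Q_N^2+o(1),\qquad\langle(\lambda^2q)^4\rangle=Q_N^4+o(1).
$$

This proves (a) in the temperature range of (b).

For fixed $R$, the variables $M_p^{(R)}$ are bounded and have a finite range of dependence. Letting $N\to\infty$ and then $R\to\infty$ in (12) shows that the variance of $Q_N$ tends to zero. Therefore $[\langle q^4\rangle]/[\langle q^2\rangle]^2\to1$, and $g_{CG}\to1$. ∎

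### D. Proof of (a) at lower temperatures

Let $T\le C_1\lambda^{-3}$. We now leave the factors $1+g_p$ unexpanded. Call a junction *hot* if $|\eta_e+a_e|>1/\lambda$. Mark the blocks containing a defect or a hot junction, and define the components $X$ and functions $\sigma^X$ as before. We show that

$$
\operatorname{Prob}(X\text{ is a component})\le e^{-c\lambda|X|}. \tag{13}
$$

Fix $X$ and $\sigma^X$. Given a configuration in this event, reverse time on the blocks where $\sigma^X=-1$, and call the result outside $X$ the *exterior*. For fixed $\sigma^X$ this map is invertible and preserves the weight of all factors that do not involve $X$.

Compare the original configurations having a given exterior with its *fillings*. In a filling, $X$ is standard with one constant sign, matching its neighbors, and contains no hot junction. Fillings satisfy flux conservation because the outer layers of $X$ were already standard. They also leave every $a_e$ outside $X$ unchanged. Different exteriors have disjoint sets of fillings.

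In a filling, all junctions in or next to $X$ have $|\eta_e|\le C/\lambda$. The factors $1+g_p$ that involve $X$ therefore have product at least $e^{-C\beta\lambda^{-3}|X|}$. By Lemma 1(3), the absence of hot junctions costs at most a factor $C^{-|X|}$.

In the original configurations, bound those factors $1+g_p$ by 1 and repeat the count leading to (10). Hot junctions replace the plaquettes of $P$. Each one that is not near an excited plaquette gives a factor $Ce^{-c\beta/\lambda^2}$. The ratio of the original weight to the weight of the fillings is thus at most

$$
\big(Ce^{C\beta\lambda^{-3}}e^{-c\beta\lambda^{-2}}\big)^{|X|}.
$$

Sum over the exteriors and the at most $C^{|X|}$ choices of $\sigma^X$. Since $\beta\lambda^{-2}\ge\lambda/C_1$, this gives (13) for large $\lambda$.

Now fix two blocks $b,b'$. By (13), with probability at least $1-Ce^{-c\lambda}$ no component $X$ lies within distance $|X|$ of either block. In that case $\sigma_b=\sigma_{b'}$ by (9), and there are no defects or hot junctions nearby. Hence

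$$
\big|2^{3/2}\lambda\kappa_{p_b}+\sigma_b(dd^*v^*)_{p_b}\big|\le4+O(\lambda^{-2})\le5,
$$

and likewise for $b'$. By (6), the product $\kappa_{p_b}\kappa_{p_{b'}}$ then has a fixed sign and modulus at least $4\lambda^{-2}$. The exceptional event contributes at most $Ce^{-c\lambda}$ to its mean, so

$$
|\langle\kappa_{p_b}\kappa_{p_{b'}}\rangle|\ge\lambda^{-2}.
$$

Equation (2) gives $\langle q^2\rangle\ge N^6N_p^{-2}\lambda^{-4}\ge c\lambda^{-4}$. ∎

### E. Proof of (c)

In this range $K$ is small. Expand the factors $1+g_p$ as before, and also write $z(a_e)=1+(z(a_e)-1)$ at every contact. Mark the contacts at which the second term is chosen, instead of the broken ones. Normalize by the sum over ice states of $W$ with the contact factors omitted.

Away from the marks, the loop orientations and cell states are now independent. The terms therefore factorize into polymers without any sign functions. The proof of (10) applies with $e^{-K}$ replaced by $e^K-1\le C\beta\lambda^{-2}$, and the resulting $\delta$ is small throughout the range (c).

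Insert the bounded observables $\kappa_p$ and $\kappa_{p'}$. A polymer containing exactly one of them has zero weight by time reversal. Only polymers joining $p$ to $p'$ remain. By (7) and (10), their total contribution is at most $Ce^{-c|p-p'|}$. ∎

## IV. UPPER BOUND ON THE TRANSITION TEMPERATURE

The next result holds sample by sample, so it covers the independent distribution of Refs. [5,6].

**Theorem 2.** *There is an absolute constant $s_0$ with the following property. For every box, every choice of signs and every $\lambda>0$, the condition $T\lambda\ge s_0$ implies*

$$
N_p\langle q^2\rangle\le\tfrac94\,T^2(1+24/\lambda)^2.
$$

*In particular, $T_{CG}\le s_0/\lambda$.*

*Proof.* Put $s=T\lambda$. Choose the gauge in which $A$ is orthogonal to all gradients. On that subspace $\Delta=d^*d$ satisfies $0<\Delta\le12$, and the magnetic energy makes $A$ Gaussian with covariance $s\Delta^{-1}$. Define the gauge-invariant functions

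$$
F(A)=\int d\theta\,\exp\Big(\beta\sum_eJ_e\cos(\theta_i-\theta_j-A_e)\Big),\qquad\Psi(\alpha)=\ln E\,F(A+\alpha).
$$

Since $\langle j\rangle=0$, differentiation gives

$$
u\cdot\Psi''(0)u=\beta^2\langle(u\cdot j)^2\rangle-\beta\sum_eu_e^2\langle J_e\cos\varphi_e\rangle. \tag{14}
$$

Up to a gradient, $A$ has the law of $A'+\xi$. Here the $\xi_e$ are independent Gaussians of variance $s/24$, and $A'$ is an independent Gaussian on the gauge-fixed subspace with covariance

$$
G=s\Delta^{-1}-s/24,\qquad\tfrac12s\Delta^{-1}\le G\le s\Delta^{-1}.
$$

Let $\tilde F(A)=E\,F(A+\xi)$. Expand each junction factor in a Fourier series and integrate over $\theta$. Up to a constant,

$$
\tilde F(A)=\sum_{n}\ \prod_e\frac{I_{n_e}(\beta J_e)}{I_0(\beta)}\,e^{-sn_e^2/48}\,e^{-in_eA_e},
$$

where $n$ runs over the conserved integer currents.

Take the connected components of $n$ as polymers, with size $\sum_e|n_e|\ge4$. Since $|I_n|\le I_0$, a polymer of size $m$ has weight at most $e^{-sm/48}$ in modulus. For large $s$, (7) gives

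$$
\ln\tilde F=\text{const}+\sum_{\mathcal C}\phi(\mathcal C)\,e^{-in_{\mathcal C}\cdot A},\qquad\sum_{\mathcal C\ni x}|\phi(\mathcal C)|\,e^{s\|\mathcal C\|/96}\le1,
$$

where $n_{\mathcal C}$ is the total current of the cluster and $\phi(\mathcal C)$ is evaluated at $A=0$.

If $\|\mathcal C\|=m$, then $n_{\mathcal C}$ is a sum of closed loops of total length at most $m$. They lie in a sub-box $B$ of side at most $m$, and bound at most $m^2$ plaquettes in $B$. Hence

$$
(n_{\mathcal C}\cdot u)^2\le m^4\sum_{p\in B}(du)_p^2 .
$$

Summing over clusters, we obtain for all $A$ and all $s\ge s_0$

$$
|u\cdot(\ln\tilde F)''u|\le C\sum_{m\ge4}m^7e^{-sm/96}\,|du|^2\le\frac{|du|^2}{2s}.
$$

Consider the measure proportional to $\tilde F(A')\exp(-A'\cdot G^{-1}A'/2)$. By the last estimate, the Hessian of its potential is at least $G^{-1}/2$. The Brascamp–Lieb inequality [13] states that such a lower bound implies a covariance $\Sigma\le2G$. Shifting the integration variable in $\Psi(\alpha)=\ln E\,\tilde F(A'+\alpha)$ gives

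$$
\Psi''(0)=G^{-1}\Sigma G^{-1}-G^{-1}\le G^{-1}\le2\Delta/s.
$$

By (14),

$$
\langle(u\cdot j)^2\rangle\le T\big(|u|^2+2|du|^2/\lambda\big)\le T(1+24/\lambda)|u|^2.
$$

The matrix $\langle\kappa_p\kappa_{p'}\rangle$ therefore has norm at most $\tfrac32T(1+24/\lambda)$. By (2), $N_p\langle q^2\rangle$ is the mean of its squared eigenvalues. ∎

In conclusion, the ±J network supports a CG phase at arbitrarily strong screening, with a transition temperature of order $J/\lambda^2$. A finite critical inductance, if it exists for independent signs, is thus removed by altering an arbitrarily small fraction of the junctions. For any distribution, $T_{CG}$ is at most of order $J/\lambda$.

These results do not decide whether the fully independent model orders, because the constants in Theorem 1 deteriorate as $\ell\to\infty$. Nor does the theorem reach the moderate inductances simulated in Ref. [5]. The scale $\lambda^{-2}$ does suggest, without proving it, that the threshold seen there may reflect a transition falling below the lowest simulated temperature.
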